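# Optimal time and energy sampling in the *GW* space-time method

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to leading order, how many imaginary times a space-time $G_0W_0$ calculation needs for quasiparticle energies near the gap of an insulator or molecule. Let $R$ be the ratio of the largest excitation energy to the gap. (i) We construct grids and transformations which, from $n$ imaginary times, give the self-energy directly on the real axis. The error is at most a polynomial in $n$ times $\exp[-\pi^2n/\log(20R)]$, for all energies in the gap or within half a gap of its edges. The bound covers the whole calculation, including the inversion of the dielectric matrix. (ii) We show that no scheme based on $n$ linear samples of the polarizability has a worst-case rate better than $\exp[-\pi^2n/\log(R/2)]$. For large $R$, a scheme that resolves the polarizability, screened interaction or self-energy on the imaginary axis to the same accuracy needs twice as many samples. The results are analytical, and no numerical tests are reported.

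## I. Introduction

Hedin's $GW$ approximation [1] is the standard route to quasiparticle (QP) energies of real materials. The space-time method [2] makes it affordable for large systems by forming the polarizability and the self-energy as products in real space and imaginary time. Work and storage are proportional to the number of times at which these products are formed. Steinbeck *et al.* [3] replaced equidistant grids by Gauss–Legendre grids with fitted tails, and gained a factor of seven to eight in their tests.

Current codes use the minimax grids of Kaltak, Klimeš and Kresse [4], which build on Almlöf's Laplace method [5]. They combine these grids with least-squares cosine and sine transformations and analytic continuation. Benchmarks reach about 10 meV with 16 to 30 points [6–8]. The intermediate representation [9] and the discrete Lehmann representation [10] represent each function to a prescribed accuracy $\varepsilon$, with $O(\log R\,\log\varepsilon^{-1})$ terms. Real energies can also be reached by time quadrature in energy windows [11]. For the scalar time quadrature, Braess and Hackbusch proved an error bound proportional to $\exp[-\pi^2n/\log(8R)]$ [12]. We know of no earlier bound that carries this rate through the transformations and the dielectric inversion to the QP energies.

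There is an obstacle to doing so. We show below that the worst-case error of any transformation from $n$ times to imaginary energy is roughly the *square root* of the quadrature error, or larger. Our main result is that the transformations can be chosen so that this larger error drops out of the real-axis self-energy to first order. The number of times required is then

$$
n\simeq\frac1{\pi^2}\log R\,\log\frac1\varepsilon . \tag{1}
$$

The constant $1/\pi^2$ is the best possible. Resolving the imaginary-axis functions, as the representations above are designed to do, requires the constant $2/\pi^2$.

Section II fixes the notation. Section III gives the new scheme and its error bound, and Section IV gives the lower bounds.

## II. The space-time method in spectral form

We consider a closed-shell system at zero temperature, in a finite basis, with real orbitals $\psi_m$ and levels $E_m$. A crystal is represented by its Born–von Kármán supercell. The band edges are $E_v$ and $E_c$, and the gap is $a=E_c-E_v>0$. Matrix norms are operator norms.

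For $\tau>0$ define

$$
G^<(\mathbf r,\mathbf r';\tau)=\sum_m^{\rm occ}\psi_m(\mathbf r)\psi_m(\mathbf r')e^{E_m\tau},\qquad
G^>(\mathbf r,\mathbf r';\tau)=\sum_m^{\rm unocc}\psi_m(\mathbf r)\psi_m(\mathbf r')e^{-E_m\tau}.
$$

The polarizability is the pointwise product $\chi^0=-2G^<G^>$. Let $v$ be the Coulomb matrix and $D$ the diagonal matrix of transition energies. Absorbing the transition amplitudes in a matrix $C$, we have

$$
P(\tau)=-v^{1/2}\chi^0(\tau)v^{1/2}=C^\dagger De^{-\tau D}C .
$$

At complex energy $z$ the symmetrised dielectric matrix is $1+\Pi(z)$, where

$$
\Pi(z)=p(z)+p(-z),\qquad p(z)=C^\dagger\frac{D}{D+z}C .
$$

We write $\gamma$ for an upper bound on $\|\Pi(0)\|=2\|C\|^2$. Thus $1+\gamma$ bounds the static dielectric matrix.

Put $A=(1+\Pi)^{-1}$ and $S=1-A$, so that $W-v=-v^{1/2}Sv^{1/2}$. The Woodbury identity gives

$$
S(z)=F(z)+F(-z),\qquad F(z)=\frac12H^\dagger\frac{\Omega}{\Omega+z}H, \tag{2}
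$$

with $\Omega^2=D(1+2CC^\dagger)D$ and $H=\sqrt2\,\Omega^{-1}DC$. The eigenvalues of $\Omega$ are the RPA excitation energies and are at least $a$. Since $H^\dagger H=S(0)$, we have $\|H\|^2\le\min(\gamma,1)$.

For a normalised real state $\psi$, let $\rho_m=v^{1/2}(\psi\psi_m)$. The exact $G_0W_0$ correlation self-energy is

$$
\langle\psi|\Sigma_c(E)|\psi\rangle=\sum_m^{\rm occ}\rho_m^\dagger F(E-E_m)\rho_m-\sum_m^{\rm unocc}\rho_m^\dagger F(E_m-E)\rho_m . \tag{3}
$$

It has no poles between $E_v-a$ and $E_c+a$. We fix $\theta\in[\frac12,1)$ and work in the window

$$
E_v-\theta a\le E\le E_c+\theta a . \tag{4}
$$

Choose $c$ so that the spectra of $D$ and $\Omega$ lie in $X=[a,c]$ and all arguments of $F$ in Eq. (3) lie in $Y=[-\theta a,c]$. If $E_w$ is the width of the one-particle spectrum, $c=\max(E_w\sqrt{1+\gamma},\,E_w+a)$ always suffices. We set $R=c/a$ and $\kappa=(1-\theta)a$.

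## III. Treatment of the time and energy dependence

### A. Motivation and basic idea

Equation (3) involves only $F$ on the real interval $Y$. We therefore look for matrices $W_k$ such that

$$
\tilde F(y)=\sum_{k=1}^nW_ke^{-y\tau_k}
$$

approximates $F$ on $Y$. Substituting $\tilde F$ in Eq. (3) gives

$$
\tilde\Sigma_c(\mathbf r,\mathbf r';E)=\sum_{k=1}^n\Big[e^{-E\tau_k}G^<(\mathbf r,\mathbf r';\tau_k)-e^{E\tau_k}G^>(\mathbf r,\mathbf r';\tau_k)\Big]\big(v^{1/2}W_kv^{1/2}\big)(\mathbf r,\mathbf r'). \tag{5}
$$

These are the usual space-time products. They are formed once and serve all $E$ in the window.

We take the $\tau_k$ to be the nodes of a Gaussian quadrature and fit $P$ at these nodes. The residual of the fit essentially vanishes at the nodes, so its Laplace transform on $Y$ is as small as the quadrature error. A contour argument will show that only this Laplace transform enters $F$ at first order. The mechanism resembles the superconvergence of Gauss collocation [13].

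Define

$$
\ell=\log\frac{10R}{1-\theta},\qquad \lambda=\frac{\pi^2n}{\ell},\qquad n'=\left\lceil\frac{\lambda}{2\,\mathrm{arcosh}(1/\theta)}\right\rceil .
$$

**Theorem 1.** *There is a constant $K$, depending only on $\theta$, with the following property. Suppose that $\lambda\ge5$ and $K(1+\gamma)^2n^3\lambda^4e^{-\lambda}\le1$. The scheme of Sections III B–E uses $P$ at $n$ times and inverts $n+n'$ dielectric matrices. All the inverses exist, and*

$$
\max_{y\in Y}\|\tilde F(y)-F(y)\|\le\varepsilon_n:=K\gamma(1+\gamma)\,n^3\lambda^4e^{-\lambda}. \tag{6}
$$

*The grids and transformation coefficients depend only on $a$, $c$, $\theta$ and $n$.*

In the proof, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $\theta$. We put

$$
\eta=11(1+\lambda)e^{-\lambda}<\tfrac12,\qquad \delta=\frac{1-\theta}{12\lambda}.
$$

Taking $K$ large in the hypothesis makes $\eta$ and $n^2\gamma^2\lambda\eta$ as small as we need.

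### B. Grids

Let $I=[8\kappa/9,\,20c/9]$. The ratio $r$ of its endpoints satisfies $\log4r=\ell$. We use two classical results.

*Zolotarev's bound* [14]. A positive interval with endpoint ratio $r$ contains $2n$ distinct points $s_i$, given by elliptic functions, such that on the interval

$$
|B(s)|\le2e^{-\pi^2n/\log4r},\qquad B(s)=\prod_{i=1}^{2n}\frac{s-s_i}{s+s_i}. \tag{7}
$$

*Generalised Gaussian quadrature* [15]. Consider a Chebyshev system of $2n$ continuous functions on a compact interval and a positive integrable weight. There is a rule with $n$ interior nodes and positive weights that integrates all $2n$ functions exactly.

**Lemma 1.** *There are positive numbers $\tau_k,w_k,\omega_j,\sigma_j$ for which*

$$
u(s)=\sum_{k=1}^nw_ke^{-s\tau_k},\qquad Z(s)=\sum_{j=1}^n\frac{\sigma_js}{s^2+\omega_j^2}
$$

*have errors $g_1(s)=1-su(s)$ and $g_2(s)=1-Z(s)$ of modulus at most $\eta$ on $I$. Moreover, $|Z|\le2$ on the real axis.*

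The energy rule is Zolotarev's. The argument for the time rule adapts that of Ref. [12] to relative errors.

*Proof.* Take $B$ for the interval $I$ and put $Z=(1-B)/(1+B)$. This rational function has degree $2n$, is odd, vanishes at $0$ and $\infty$, and has positive real part in the right half-plane. Its poles are therefore simple and imaginary, with positive residues, which gives the stated form. On $I$, Eq. (7) gives $|g_2|\le4e^{-\lambda}/(1-2e^{-\lambda})\le\eta$. On the rest of the positive axis $0<B<1$, so $0<Z<1$.

For the time rule let $1/\alpha=1-1/\lambda$. Choose $s_1<\dots<s_{2n}$ in $I$ so that the $s_i^\alpha$ are the Zolotarev points of $\{s^\alpha:s\in I\}$. Since $\log4r^\alpha\le\alpha\ell$, the corresponding product $B_\alpha$ obeys $|B_\alpha(s^\alpha)|\le2e^{1-\lambda}$ on $I$. Apply Gaussian quadrature to the Chebyshev system $t^{s_i-s_1}$ on $[0,1]$ with weight $t^{s_1-1}$, and write the nodes as $e^{-\tau_k}$. This gives a positive rule with $g_1(s_i)=0$ for all $i$.

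The function $g_1$ belongs to the span of $1$, $e^{-s\tau_k}$ and $se^{-s\tau_k}$, so it has at most $2n$ real zeros counted with multiplicity. The $s_i$ are thus its only zeros. As $g_1(0)=g_1(\infty)=1$, it is positive outside $I$. With $\eta_0=\max_I|g_1|$, it follows that $su(s)\le1+\eta_0$ for every $s>0$.

In the sector $|\arg s|<\pi/2\alpha$ we have $|u(s)|\le u(\mathrm{Re}\,s)$ and $|s|\le\lambda\,\mathrm{Re}\,s$. Hence $|g_1|\le1+\lambda(1+\eta_0)$ there. The map $s\mapsto s^\alpha$ takes the sector to the right half-plane, where dividing a bounded function by a Blaschke product of its zeros preserves the bound. Therefore

$$
\eta_0\le2e^{1-\lambda}(1+\lambda+\lambda\eta_0).
$$

For $\lambda\ge5$ we have $2\lambda e^{1-\lambda}<\frac12$, and so $\eta_0\le4e(1+\lambda)e^{-\lambda}\le\eta$. ∎

The next lemma moves estimates off the real axis. Part (b) is the origin of the square root mentioned in the Introduction.

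**Lemma 2.** *Let $f$ be matrix valued, let $0<\varepsilon\le1/e$, and put $d=1/(12\log\varepsilon^{-1})$.*

*(a) Suppose that $f$ is analytic with $\|f\|\le M$ in the disc $|z-s|\le s/9$, and that $\|f\|\le M\varepsilon$ on the real diameter. Then $\|f(z)\|\le eM\varepsilon$ for $|z-s|\le ds$.*

*(b) Let $0<x_-\le x_+$. Suppose that $f$ is analytic outside $[-x_+,-x_-]$, that $f(\bar z)=f(z)^\dagger$, and that*

$$
\|f(z)\|\le M\max_{x_-\le x\le x_+}\left|\frac{x}{x+z}\right| .
$$

*If $\|f\|\le M\varepsilon$ on $[8x_-/9,\,10x_+/9]$, then $\|f(i\omega)\|^2\le33M^2\varepsilon\log\varepsilon^{-1}$ for all real $\omega$.*

*Proof.* (a) Let $w=9(z-s)/s$. In either half-disc the harmonic measure of the arc is

$$
\frac2\pi\left|\arg\frac{1+w}{1-w}\right|\le\frac4\pi|w|\le12d .
$$

The two-constants theorem, applied to each matrix element between unit vectors, gives $\|f\|\le M\varepsilon^{1-12d}=eM\varepsilon$.

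(b) Let $\mathcal N$ be the union of the discs $|z-x|\le dx$ for $x\in[x_-,x_+]$. On its boundary, $\|f(z)\|\le eM\varepsilon$ by (a), and $\|f(-z)\|\le M/d$. The product $f(z)f(-z)$ is analytic outside $\mathcal N\cup(-\mathcal N)$, vanishes at infinity, and has norm at most $eM^2\varepsilon/d$ on both boundaries. By the maximum principle this bound holds on the imaginary axis, where the product equals $f(i\omega)f(i\omega)^\dagger$. ∎

Let $s\in[\kappa,2c]$. The disc $|z-s|\le s/9$ has its real diameter in $I$. Positivity of the weights gives $|u(z)|\le u(\mathrm{Re}\,z)$ and $|Z(z)|\le Z(|z|)/\cos(\arg z)$, so $|g_1|,|g_2|\le3$ in the disc. Since $\log(3/\eta)\le\lambda$, Lemma 2(a) yields

$$
|g_1(z)|,\ |g_2(z)|\le3\eta\qquad\text{for }|z-s|\le\delta s,\quad s\in[\kappa,2c]. \tag{8}
$$

We shall integrate around the convex regions

$$
\mathcal V=\bigcup_{x\in X}\{|z-x|\le\delta x\},\qquad \mathcal U=\bigcup_{y\in Y}\{|z-y|\le\delta(y+a)\}.
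$$

They satisfy $\mathcal V\subset\mathcal U$ and $\mathcal V\cap(-\mathcal U)=\emptyset$. Each boundary consists of two segments and two circular arcs, and

$$
\oint_{\partial\mathcal V}\frac{|dz|}{|z|}\lesssim\ell,\qquad\oint_{\partial\mathcal U}\frac{|dz|}{|z+a|}\lesssim\ell . \tag{9}
$$

### C. Polarizability

Both transformations use a standard maximum-volume selection [16]. Let $\mathbf b(x)\in\mathbb R^n$ be a continuous curve with positive components on a compact interval. Supplement it by the $n$ auxiliary vectors $\nu_k\mathbf e_k$, where $\nu_k=\eta\max_xb_k(x)$ and $\mathbf e_k$ is the $k$th unit vector.

Start with the auxiliary vectors as a basis. Whenever a curve vector or auxiliary vector has an expansion coefficient of modulus greater than 2, exchange it for the corresponding basis vector. Each exchange more than doubles the modulus of the determinant. By Hadamard's inequality the process stops after at most $n\log_2(\sqrt n/\eta)$ exchanges. In the final basis, every curve vector and every auxiliary vector has coefficients of modulus at most 2.

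Apply this selection to $b_k(x)=xe^{-x\tau_k}$ on $X$, and call the selected points $x_j$. We allow the computed samples to contain Hermitian errors:

$$
P_k=P(\tau_k)+N_k,\qquad\|N_k\|\le\frac{\gamma\nu_k}{2n}.
$$

This tolerance is a fraction $\eta/n$ of the a priori bound on $\|P(\tau_k)\|$. Expand the vector of samples in the selected basis,

$$
P_k=\sum_jM_j\,x_je^{-x_j\tau_k}+\nu_kM_k', \tag{10}
$$

where $M_k'=0$ if $\nu_k\mathbf e_k$ is not in the basis. The matrices $M_j$ and $M_k'$ are Hermitian, with norm at most $2\gamma$. Indeed, the exact samples contribute $C^\dagger\phi(D)C$ with $|\phi|\le2$, and the errors contribute at most $2\sum_k\|N_k\|/\nu_k\le\gamma$.

As in the discrete Lehmann representation [10], we transform the fitted exponentials analytically:

$$
\tilde p(z)=\sum_jM_j\frac{x_j}{x_j+z},\qquad\tilde\Pi(z)=\tilde p(z)+\tilde p(-z). \tag{11}
$$

Let $f=p-\tilde p$ and $\Delta(z)=\Pi(z)-\tilde\Pi(z)=f(z)+f(-z)$. The bound on the coefficients gives

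$$
\|f(z)\|\le3n\gamma\max_{x\in X}\left|\frac{x}{x+z}\right| . \tag{12}
$$

Multiply Eq. (10) by $w_ke^{-z\tau_k}$, sum over $k$, and use $1/s=u(s)+g_1(s)/s$. The result is the identity

$$
f(z)=C^\dagger\frac{D\,g_1(D+z)}{D+z}C-\sum_jM_j\frac{x_j\,g_1(x_j+z)}{x_j+z}+\sum_kw_ke^{-z\tau_k}(\nu_kM_k'-N_k).
$$

Let $z\in\mathcal U$ or $z\in[0,10c/9]$. For every $x\in X$ we then have $\mathrm{Re}(x+z)\in I$, $\mathrm{Re}(x+z)\gtrsim x$ and $|g_1(x+z)|\le3\eta$. Furthermore,

$$
w_k\nu_k|e^{-z\tau_k}|\le\eta\max_{x\in X}x\,u(x+\mathrm{Re}\,z)\lesssim\eta .
$$

Every term in the identity is therefore $O(\gamma\eta)$, and

$$
\|f(z)\|\lesssim n\gamma\eta,\qquad z\in\mathcal U\cup[0,10c/9]. \tag{13}
$$

Equations (12) and (13), together with Lemma 2(b), give for real $\omega$ and $y$

$$
\|\Delta(i\omega)\|^2\lesssim n^2\gamma^2\lambda\eta,\qquad\qquad\|\Delta(y)\|\lesssim n\gamma\eta\quad(|y|\le\theta a). \tag{14}
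$$

### D. Screened interaction

We compute $\tilde S=1-(1+\tilde\Pi)^{-1}$ at the $n$ imaginary energies $i\omega_j$. We also compute it at $n'$ real energies below the gap, whose squares are the Chebyshev nodes of $[0,\theta^2a^2]$. Let $\Psi(y)$ be the polynomial of degree less than $n'$ in $y^2$ that interpolates the latter values.

For $y>0$ one has $F(y)=\pi^{-1}\int_0^\infty yS(i\omega)(y^2+\omega^2)^{-1}d\omega$. For an even function $T$ and $y\in Y$ we therefore define

$$
Q_y[T]=\frac12\sum_{j=1}^n\frac{\sigma_jy}{y^2+\omega_j^2}\,T(i\omega_j)+
\begin{cases}\frac12[1-Z(y)]\,T(y),&|y|\le\theta a,\\[2pt]0,&y>\theta a.\end{cases} \tag{15}
$$

The last term combines the residue and the singularity subtraction familiar from contour deformation [17]. Let $F_Q(y)$ be the right-hand side of Eq. (15) evaluated with $\tilde S(i\omega_j)$ and $\Psi(y)$. We now prove that

$$
\|F_Q(y)-F(y)\|\lesssim\gamma(1+\gamma)\,n^2\lambda^3\eta,\qquad y\in Y. \tag{16}
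$$

*Step 1: linearisation.* On the imaginary axis and on $[-\theta a,\theta a]$ we have $1+\Pi\ge1$. By Eq. (14) and the hypothesis of the theorem, $1+\tilde\Pi\ge\frac12$ there, so the inverses exist. Using the resolvent identity twice gives

$$
\tilde S=S-S_1-A\Delta(1+\tilde\Pi)^{-1}\Delta A,\qquad S_1=A\Delta A .
$$

At $i\omega_j$ the last term is $O(n^2\gamma^2\lambda\eta)$. The moduli of the weights in the sum in Eq. (15) add up to $|Z(y)|/2\le1$.

On $[-\theta a,\theta a]$, both $S_1$ and $\tilde S-S$ are $O(n\gamma\eta)$. For $x\ge a$, Chebyshev interpolation of $(x^2-y^2)^{-1}$ in $y^2$ has relative error at most $1/\cosh[2n'\,\mathrm{arcosh}(1/\theta)]\le\eta$. Its Lebesgue constant is $O(\lambda)$. Hence $\Psi=S-S_1+O(n\gamma\lambda\eta)$, and

$$
F_Q(y)=Q_y[S]-Q_y[S_1]+O(n^2\gamma^2\lambda\eta+n\gamma\lambda\eta). \tag{17}
$$

*Step 2: the energy quadrature.* Let $T$ be even and rational, with poles in $X\cup(-X)$ and $T(\infty)=0$. Both $S$ and $S_1$ are of this kind. For $\zeta$ outside $\mathcal V\cup(-\mathcal V)$, Cauchy's formula reads

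$$
T(\zeta)=-\frac1{2\pi i}\oint_{\partial\mathcal V}T(z)\frac{2z}{z^2-\zeta^2}\,dz .
$$

Define

$$
L_y[T]=-\frac1{2\pi i}\oint_{\partial\mathcal V}\frac{T(z)}{z+y}\,dz .
$$

By Eq. (2), $L_y[S]=F(y)$. Inserting Cauchy's formula in Eq. (15) and taking partial fractions gives

$$
Q_y[T]-L_y[T]=-\frac1{2\pi i}\oint_{\partial\mathcal V}T(z)\,r_y(z)\,dz,\qquad
r_y(z)=\begin{cases}\dfrac{y\,g_2(z)}{z^2-y^2},&|y|\le\theta a,\\[10pt]\dfrac{y\,g_2(z)-z\,g_2(y)}{z^2-y^2},&y>\theta a.\end{cases}
$$

We claim that $|z\,r_y(z)|\lesssim\lambda\eta$ on $\partial\mathcal V$. In the first case this follows from Eq. (8) and $|z\pm y|\gtrsim|z|$.

In the second case the numerator is at most $3\eta(|z|+y)$, and $|z+y|\ge|z|$. If $|z-y|\ge\delta y$, then $|z-y|\gtrsim\delta(|z|+y)$, and the claim follows. Because $y>\theta a\ge\kappa$, Eq. (8) gives the same estimate on the whole circle $|z-y|=\delta y$. The singularity of $r_y$ at $z=y$ is removable, so the estimate also holds inside the circle.

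Outside the interiors of $\pm\mathcal V$, Eqs. (2) and (12) give

$$
\|S\|\lesssim\gamma\lambda,\qquad\|A\|\lesssim\lambda,\qquad\|\Delta\|\lesssim n\gamma\lambda,\qquad\|S_1\|\lesssim n\gamma\lambda^3 .
$$

With Eq. (9) we conclude that

$$
\|Q_y[S]-F(y)\|+\|Q_y[S_1]-L_y[S_1]\|\lesssim n\gamma\lambda^4\ell\eta . \tag{18}
$$

*Step 3: the first-order term.* On the imaginary axis we control $S_1$ only to order $\sqrt\eta$. Nevertheless $L_y[S_1]$ is of order $\eta$. To see this, split

$$
S_1(z)=A(z)f(z)A(z)+A(z)f(-z)A(z).
$$

For the first part, Eq. (13) applies on $\partial\mathcal V$, where $|z+y|\gtrsim|z|$. Its contribution to $L_y[S_1]$ is $O(n\gamma\lambda^2\ell\eta)$.

For the second part, the integrand $A(z)f(-z)A(z)/(z+y)$ is $O(z^{-2})$ at infinity. All its poles outside $\mathcal V$ lie in $-Y$. We may therefore replace $\partial\mathcal V$ by the boundary of $-\mathcal U$, with a change of sign.

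On the new contour $z=-\zeta$ with $\zeta\in\partial\mathcal U$, so Eq. (13) now applies to $f(-z)$. We also have $\|A\|\lesssim\lambda$ there. Finally, $|\zeta-y|\ge\delta(y+a)$ implies $|\zeta-y|\gtrsim\delta|\zeta+a|$. Equation (9) then gives

$$
\|L_y[S_1]\|\lesssim n\gamma\lambda^3\ell\eta . \tag{19}
$$

Equations (17)–(19) and $\lambda\ell=\pi^2n$ prove Eq. (16).

### E. Correlation self-energy and quasiparticle energies

To return to imaginary time, apply the selection of Section III C to the curve $b_k(y)=e^{-y\tau_k}$ on $Y$. The auxiliary vectors are now $\eta e^{\theta a\tau_k}\mathbf e_k$. Call the selected points $y_i$, and define the $W_k$ by the $n$ independent linear conditions

$$
\sum_kW_ke^{-y_i\tau_k}=F_Q(y_i),\qquad W_k=0\ \text{ if the $k$th auxiliary vector is in the basis}. \tag{20}
$$

The complete scheme consists of the fit (10)–(11), the $n+n'$ inversions, the linear maps (15) and (20), and the products (5).

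We compare $W_k$ with $W_k^0=\frac12w_kH^\dagger\Omega e^{-\Omega\tau_k}H$. By Lemma 1,

$$
\Big\|\sum_kW_k^0e^{-y\tau_k}-F(y)\Big\|\lesssim\gamma\eta\quad(y\in Y),\qquad\eta e^{\theta a\tau_k}\|W_k^0\|\lesssim\gamma\eta . \tag{21}
$$

Consider the linear map $\mathbf b\mapsto\sum_kb_k(W_k-W_k^0)$. By Eqs. (16), (20) and (21), its value on each basis vector is $O(\gamma(1+\gamma)n^2\lambda^3\eta)$. Every $\mathbf b(y)$ has coefficients of modulus at most 2, so its value on $\mathbf b(y)$ is at most $2n$ times as large. Using Eq. (21) once more, and $\eta\lesssim\lambda e^{-\lambda}$, we obtain Eq. (6). This completes the proof of Theorem 1. ∎

By Eq. (3), throughout the window (4),

$$
|\langle\psi|\tilde\Sigma_c(E)-\Sigma_c(E)|\psi\rangle|\le J\varepsilon_n,\qquad J=\sum_m\|\rho_m\|^2 .
$$

On a real-space grid, completeness bounds $J$ by the largest diagonal element of the discretised Coulomb kernel. The estimate thus contains no factor of the number of atoms.

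The QP equation is $E=E_0+\langle\psi|\Sigma_c(E)|\psi\rangle$, where $E_0$ collects the static terms. Equation (3) is non-increasing in $E$, so $E-\langle\psi|\Sigma_c(E)|\psi\rangle$ has slope at least one. Suppose that the exact solution $E^{\rm QP}$ lies in the window, at least $J\varepsilon_n$ from its ends. By the intermediate value theorem, the equation with $\tilde\Sigma_c$ then has a solution in the window. Every such solution satisfies

$$
|\tilde E^{\rm QP}-E^{\rm QP}|\le J\varepsilon_n . \tag{22}
$$

Solving Eq. (6) for $n$ shows that accuracy $\varepsilon$ is reached with

$$
n=\frac{\ell}{\pi^2}\Big[\log\frac1\varepsilon+O\Big(\log\log\frac1\varepsilon+\log\ell+\log(1+\gamma)\Big)\Big].
$$

The extra inversions at real energies amount to a fraction $n'/n=O(1/\ell)$ of those at imaginary energies.

## IV. Lower bounds on the number of samples

### A. Motivation and basic idea

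Could other grids, complex times or nonlinear fitting do better? To cover all of these, we consider any deterministic method that takes $n$ real linear measurements of the transition strengths and processes them in an arbitrary way. Each measurement may depend on the earlier outcomes. A complex measurement counts as two.

Errors are worst-case errors over all spectral data $C,D$ allowed in Section II for given $a,c,\gamma$, with $R>2$. The same samples must serve every argument of the output function, as they do in a space-time calculation. For one intermediate level with $\|\rho_m\|=1$, the self-energy (3) is $\pm F(y)$. A lower bound for $F$ is therefore a lower bound for the self-energy in this class.

We shall construct two scalar polarizabilities that have identical samples and differ measurably on the imaginary axis. We may assume $\gamma\le1$, since increasing $\gamma$ enlarges the class.

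### B. Method

Choose $q$ with $1\le q<R/2$, and put

$$
h=\frac1n\log\frac R{2q},\qquad x_i=qa\,e^{ih}\quad(i=0,\dots,n).
$$

Here $i$ is an index, and $x_n=c/2$. Consider $\Pi(z)=\sum_i2\alpha_ix_i^2/(x_i^2-z^2)$ with $\alpha_i\ge0$.

Run the method on the constant weights $\alpha_i=\gamma/[4(n+1)]$. Its $n$ measurements annihilate some real vector $\beta\ne0$, which we normalise by $\max_i|\beta_i|=\gamma/[4(n+1)]$. The weights $\alpha\pm\beta$ are non-negative and give $\Pi_\pm(0)\le\gamma$. Their RPA energies lie in $[qa,c/\sqrt2]$. Both problems are thus admissible. The method makes the same measurements on both and returns the same answer.

With $\omega=e^\xi$ and $\xi_j=\log x_j$,

$$
\Pi_+(i\omega)-\Pi_-(i\omega)=2\sum_j\beta_j[1-\tanh(\xi-\xi_j)].
$$

Let $d_*$ be the supremum of the modulus of this difference. Subtracting its values at $\xi_l-h/2$ and $\xi_l+h/2$ shows that $|(\mathsf T\beta)_l|\le d_*$, where

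$$
\mathsf T_{lj}=t\big((l-j)h\big),\qquad t(\xi)=\tanh(\xi+h/2)-\tanh(\xi-h/2).
$$

The Fourier transform of $t$ is $2\pi\sin(kh/2)/\sinh(\pi k/2)$. By Poisson summation, the symbol of the symmetric Toeplitz matrix $\mathsf T$ at $0<\varphi\le\pi$ is

$$
\frac{2\pi}h\sin\frac\varphi2\,\big[\Theta(\varphi)+\Theta(2\pi-\varphi)\big],\qquad
\Theta(\varphi)=\sum_{m=0}^\infty\frac{(-1)^m}{\sinh[\pi(\varphi+2\pi m)/2h]} .
$$

The series alternates with decreasing terms. Its first two terms give

$$
\Theta(\varphi)\ge\frac{1-e^{-\pi^2/h}}{\sinh(\pi\varphi/2h)}>0 .
$$

The ratio $\sin(\varphi/2)/\sinh(\pi\varphi/2h)$ decreases on $(0,\pi]$. Hence the symbol, and with it every eigenvalue of $\mathsf T$, is at least $(4\pi/h)e^{-\pi^2/2h}$. Since $\|\mathsf T\beta\|_2\le\sqrt{n+1}\,d_*$ and $\|\beta\|_2\ge\gamma/[4(n+1)]$, we find

$$
d_*\ge d_n(q):=\frac{\pi\gamma}{h(n+1)^{3/2}}\exp\left[-\frac{\pi^2n}{2\log(R/2q)}\right]. \tag{23}
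$$

### C. Results for the real and imaginary axes

**Theorem 2.** *Let $\varepsilon$ be the worst-case uniform error of a method that uses $n$ samples.*

*(a) For $\Pi(i\omega)$, $\varepsilon\ge d_n(1)/2$. For $S(i\omega)$, $\varepsilon\ge d_n(1)/8$.*

*(b) For $F$ on $Y$, either $\varepsilon>1/(2e)$ or $\varepsilon\log(1/2\varepsilon)\ge d_n(1)^2/4224$.*

*(c) For $F(a/2+i\omega)$, $\varepsilon\ge[d_n(q)/16]^{1+1/q}$ for every admissible $q$.*

The function in (c) is the contribution of the valence-band edge to $\Sigma_c(\mu+i\omega)$, with $\mu$ at midgap.

*Proof.* On the imaginary axis $0\le\Pi_\pm\le1$, so $|S_+-S_-|\ge|\Pi_+-\Pi_-|/4$. The common answer is wrong by at least half the difference for one of the two problems. This proves (a).

Let $f=F_+-F_-$. Since $S_+(i\omega)-S_-(i\omega)=2\,\mathrm{Re}f(i\omega)$,

$$
\sup_\omega|f(i\omega)|\ge d_n(q)/8 . \tag{24}
$$

By Eq. (2), $f$ satisfies the analyticity and growth conditions of Lemma 2(b), with $M=1$ and $[x_-,x_+]=[qa,c/\sqrt2]$.

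In case (b) take $q=1$. We have $|f|\le2\varepsilon$ on $Y$, which contains $[8x_-/9,10x_+/9]$. Lemma 2(b) gives $|f(i\omega)|^2\le66\,\varepsilon\log(1/2\varepsilon)$, and Eq. (24) gives the claim.

In case (c), $|f|\le2\varepsilon$ on the line $\mathrm{Re}\,z=a/2$, and $|f|\le2$ for $\mathrm{Re}\,z\ge-qa/2$. The three-lines theorem gives $|f(i\omega)|\le2\varepsilon^{q/(q+1)}$. Equation (24) again gives the claim. ∎

The table lists the resulting bounds on $\pi^2n/\log\varepsilon^{-1}$ as $\varepsilon\to0$, for $\theta=\frac12$.

| Quantity computed to accuracy $\varepsilon$ | Necessary for any method | Sufficient for the present scheme |
|---|---|---|
| Self-energy in the real window | $\log(R/2)$ | $\log(20R)$ |
| $\Pi(i\omega)$ or $S(i\omega)$ | $2\log(R/2)$ | $2\log(20R)$, by Eq. (14) |
| Self-energy on the imaginary axis | $\frac{2q}{q+1}\log(R/2q)$ | not needed |

The first row establishes Eq. (1), in the sense that $\varepsilon\to0$ first and then $R\to\infty$. With $q=\log R$, the lower bounds in the other two rows are both $(2-o(1))\log R$. Already for $R>80$, the asymptotic count that suffices in the first row is smaller than the count that every method needs in the second.

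## V. Summary

We have constructed a space-time $G_0W_0$ scheme that needs no analytic continuation for energies near the gap, and we have bounded its total time and energy discretisation error. The self-energy and the QP energies converge at the rate of the underlying quadrature, although the intermediate imaginary-axis functions converge at only half that rate in the worst case. The resulting number of imaginary times, $\pi^{-2}\log R\log\varepsilon^{-1}$ to leading order, cannot be reduced by any method based on linear samples of the polarizability. It is half the number needed to resolve the imaginary-axis functions to the same accuracy.

The result applies to gapped systems and to energies in the window (4). It does not cover metals, deep valence states or basis-set errors. We have not evaluated $K$, so the gain at a particular small $n$ remains to be measured. Theorem 2 limits the accuracy of the intermediate functions in existing minimax codes, but it does not exclude favourable cancellations in their final energies.
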